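\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{A Linear Independence Measure for $1$, $\zeta(3)$, $\zeta(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The numbers $1,\zeta(3),\zeta(4)$ were recently shown to be linearly independent over $\Q$ in two ways. Lai used Hankel determinants and gave no measure. Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and Kaminer used Ap\'ery-type sequences and obtained $\mu(A\zeta(3)+B\zeta(4))<66.3$. Here we make the determinant method quantitative and prove
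\[
 \mu\bigl(A\zeta(3)+B\zeta(4)\bigr)\le 20.54
\]
for all rational $A,B$, not both zero. The bound follows from an effective estimate that is uniform in the coefficients,
\[
 |A\zeta(3)+B\zeta(4)+C|\gg\max(|A|,|B|)^{-19.54}\qquad(A,B,C\in\Z),
\]
so it also applies to quotients such as $\zeta(3)/\pi^4$. The main ingredients are a curved contour whose logarithmic energy has a closed form, and a normalization of the moment functional that is chosen separately at each prime.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof that $\zeta(3)$ is irrational \cite{Apery} came with a bound for its irrationality measure, because it produced explicit rational approximations. For over forty years such bounds were improved by refining the approximations, notably by Rhin and Viola for $\zeta(3)$ \cite{RV} and by Marcovecchio and Zudilin for $\zeta(4)$ \cite{MZ}.

A second approach replaces one small linear form by a small determinant of linear forms \cite{Zud17}. Fauzan found that such determinants can be far more divisible than their entries suggest, and proved that $\zeta(5)$ is irrational \cite{Fauzan}. Lai adapted this method to prove that $1,\zeta(3),\zeta(4)$ are linearly independent over $\Q$ \cite{Lai}. His theorem is qualitative. Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and Kaminer \cite{CMF} proved the same independence with simultaneous approximations drawn from a conservative matrix field, and obtained
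\begin{equation}\label{eq:old}
 \mu\bigl(A\zeta(3)+B\zeta(4)\bigr)<66.3\qquad\text{for }(A,B)\in\Q^2\setminus\{(0,0)\}.
\end{equation}
They also proved $\mu(\zeta(2))<4.62675$ and $\mu(\zeta(3))<5.4197$.

Determinants have since overtaken the last two bounds. Davidson reports $\mu(\zeta(2))<4.533$ \cite{Dav}, and Davidson and Raja prove $\mu(\zeta(3))<4.613$ \cite{DR}. The argument of \cite{DR} uses a positive measure and a reflection symmetry, and neither is available for a general combination of $\zeta(3)$ and $\zeta(4)$. Can determinants improve \eqref{eq:old} as well?

This paper shows that they can, by a factor of more than three.

\subsection{Main Results}

Our first result replaces \eqref{eq:old}.

\begin{mthm}\label{thm:mu}
If $A,B\in\Q$ are not both zero, then
\[
 \mu\bigl(A\zeta(3)+B\zeta(4)\bigr)\le20.54.
\]
The same bound holds for every irrational quotient of two elements of $\Q+\Q\zeta(3)+\Q\zeta(4)$. In particular, $\mu(\zeta(3)/\pi^4)\le20.54$.
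\end{mthm}

It follows from a linear independence measure, in which all three coefficients vary.

\begin{mthm}\label{thm:lin}
There is an effectively computable constant $c_0>0$ such that
\[
 |A\zeta(3)+B\zeta(4)+C|\ge c_0\max(|A|,|B|)^{-19.54}
\]
for all integers $A,B,C$ with $(A,B)\ne(0,0)$.
\end{mthm}

To our knowledge, \eqref{eq:old} was the best available bound when $AB\ne0$. When $AB=0$, smaller bounds are known \cite{DR,MZ}. A uniform estimate is not stated in \cite{CMF}; the exponent corresponding to \eqref{eq:old} would be $65.3$.

Several ideas in the proof come from earlier work. The functional, and the expansion of a determinant over residue classes, are those of Lai \cite{Lai}, following Fauzan. Staggered blocks of zeros, separated from the poles by a gap, occur in \cite{CMF}. Signed comparison measures are used in \cite{DR}. Davidson \cite[\S2.5]{Dav} obtains nonvanishing from a difference equation, as we do in a simpler setting.

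Two ingredients are added here. First, we compute an integration contour from the weight, and evaluate the resulting energy in closed form. This is an explicit instance of the $S$-curve method of Stahl and Gonchar--Rakhmanov; see \cite{Rak}. Second, the functional contains a free constant. At each prime we choose it so that many local determinants become singular at once. The saving is analogous to the ``shell'' primes of \cite{CMF} and to the rank savings of \cite{DR}, but it needs no reflection symmetry.

\subsection{Paper Structure}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:hankel} attaches a Hankel matrix to a linear form. Section~\ref{sec:contour} constructs the contour. Section~\ref{sec:proof} proves the main results, and Section~\ref{sec:outlook} describes what remains open. The numerical input consists of a few values of elementary functions, listed in Appendix~\ref{app:calc}.

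\section{Preliminaries}\label{sec:prelim}

\subsection{Diophantine Approximations}

The \emph{irrationality measure} $\mu(\alpha)$ of an irrational real number $\alpha$ is the supremum of the $\mu$ for which $|\alpha-p/q|<q^{-\mu}$ has infinitely many rational solutions. We write
\[
 (t)_n=t(t+1)\cdots(t+n-1),\qquad H_k^{(s)}=\sum_{m=1}^km^{-s},\qquad d_n=\operatorname{lcm}(1,\dots,n),
\]
and $v_p$ for the $p$-adic valuation. In the proof of Theorem~\ref{thm:lin}, all error terms are effective and independent of $A,B,C$.

\subsection{Determinants and Logarithmic Energy}

Let $\omega$ be a complex measure with finite moments, and let $I\subset\{0,\dots,h+5\}$ have $h$ elements. Andr\'eief's identity states that
\[
 \det\Bigl(\int t^{i+j}d\omega\Bigr)_{i,j\in I}=\frac1{h!}\int\Bigl(\det(t_r^{\,i})_{i\in I,\,r\le h}\Bigr)^2\prod_{r}d\omega(t_r).
\]
The inner determinant is the Vandermonde determinant times a Schur polynomial whose partition has largest part at most $6$. By the dual Cauchy identity, this Schur polynomial has modulus at most $\prod_r(1+|t_r|)^6$. Hence
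\begin{equation}\label{eq:andreief}
 \Bigl|\det\Bigl(\int t^{i+j}d\omega\Bigr)_{i,j\in I}\Bigr|\le\int\prod_{r\ne s}|t_r-t_s|\prod_r(1+|t_r|)^{12}\,d|\omega|(t_r).
\end{equation}

For a real signed measure $\nu$, put $E(\nu)=\iint\log|t-s|\,d\nu(t)\,d\nu(s)$. If $\nu$ has compact support and total mass zero, and $E(|\nu|)$ is finite, then $E(\nu)\le0$ \cite[Lemma~I.1.8]{ST}.

\begin{lemma}[Energy bound]\label{lem:energy}
Let $\nu$ be a real signed measure of mass $10$ with bounded density on finitely many compact smooth arcs, and let $U(t)=\int\log|t-s|\,d\nu(s)$. If $N\ge2$ and $10N-6\le h\le10N$, then for all $z_1,\dots,z_h\in\mathbb C$,
\[
 \sum_{r\ne s}\log|z_r-z_s|\le2N\sum_rU(z_r)-N^2E(\nu)+O_\nu(N\log N).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the sum of the uniform probability measures on the circles $|z-z_r|=N^{-2}$. By subharmonicity, the left side is at most $E(\tau)+2h\log N$. Since $E(\tau-\frac h{10}\nu)\le0$,
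\[
 E(\tau)\le\frac h5\int U\,d\tau-\frac{h^2}{100}E(\nu).
\]
The claim follows because $U$ is bounded below and uniformly H\"older continuous.
\end{proof}

\section{Hankel Matrices Attached to a Linear Form}\label{sec:hankel}

Fix integers $A,B,C$ with $(A,B)\ne(0,0)$, and put
\[
 \Lambda=A\zeta(3)+B\zeta(4)+C,\qquad H=\max(|A|,|B|).
\]
For a large integer $N$, the data of the construction are
\[
 \boxed{\ R_N(t)=\frac{(t-6N)_{7N}^2\,(t-4N)_{4N}}{(t+3N)_{19N}^2},\qquad\text{matrix size }10N.\ }
\]
Thus $R_N(t)=\prod_{m\in\Z}(t-m)^{w(m/N)}$, where $w(x)=\sum_{x_j<x}b_j$ is given by the following table. The last row is used in Section~\ref{sec:contour}.
\[
\begin{array}{c|rrrrrr}
 j&1&2&3&4&5&6\\\hline
 x_j&-22&-3&-1&0&4&6\\
 b_j&-2&2&2&1&-1&-2\\
 a_j&-2&2&2&1&-1&2
\end{array}
\]
We have $\int w=-20$ and $\int w^2=124$. The function $R_N$ has degree $-20N$. It has triple zeros at $1,\dots,4N$ and double poles at $t=-k$ for $3N\le k<22N$. Sums over $k$ will run over these poles.

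Define $\Theta_k(t)=\theta_k+\theta'_k\,(t+k)$, where
\[
 \theta_k=3AH_k^{(2)}+2BH_k^{(3)},\qquad \theta'_k=6\bigl(C+AH_k^{(3)}+BH_k^{(4)}\bigr).
\]
For polynomials $P$ of degree at most $20N-2$, set
\[
 L(P)=\sum_k\Res_{t=-k}\Theta_kR_NP,\qquad M=\bigl(L(t^{i+j})\bigr)_{0\le i,j<10N}.
\]
The matrix $M$ is rational and symmetric. Since $R_NP=O(t^{-2})$ at infinity,
\begin{equation}\label{eq:ressum}
 \sum_k\Res_{t=-k}R_NP=0.
\end{equation}

The relation between $L$ and $\Lambda$ involves the functions
\[
 g(t)=\frac{3A}{t^2}-\frac{2B}{t^3},\qquad K(t)=\sum_{m\in\Z}g(t-m)=\frac{3A\pi^2}{\sin^2\pi t}-\frac{2B\pi^3\cos\pi t}{\sin^3\pi t}.
\]
Call a curve \emph{admissible} if it is simple and piecewise smooth, runs from $-i\infty$ to $i\infty$, is vertical outside a compact set, and meets $\R$ only at one point of $(0,4)$.

\begin{lemma}[Integral presentation]\label{lem:integral}
Let $\Gamma$ be admissible, and let $\beta_k=(t+k)^2R_N(t)|_{t=-k}$. Then
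\[
 L(P)=6\Lambda\sum_k\beta_kP(-k)-\frac1{2\pi i}\int_{N\Gamma}K(t)R_N(t)P(t)\,dt.
\]
\end{lemma}

\begin{proof}
Write
\[
 S=R_NP=\sum_k\Bigl(\frac{\alpha_k}{t+k}+\frac{\beta_kP(-k)}{(t+k)^2}\Bigr).
\]
The product $KS$ is holomorphic at $1,\dots,4N$. Close the contour to the right along vertical lines through half-integers. The integral term becomes
\[
 \sum_{m\ge1}\bigl(3AS'(m)-BS''(m)\bigr)=\sum_k\alpha_k\bigl(\theta_k-3A\zeta(2)-2B\zeta(3)\bigr)+\sum_k\beta_kP(-k)(\theta'_k-6\Lambda).
\]
By \eqref{eq:ressum}, $\sum_k\alpha_k=0$. Finally, $L(P)=\sum_k(\alpha_k\theta_k+\beta_kP(-k)\theta_k')$.
\end{proof}

The size of $KR_N$ is governed by the field $V$ below. We also need the self-energy $J$ of $w$:
\[
 V_0(t)=\int w(x)\log|t-x|\,dx,\qquad V(t)=V_0(t)-2\pi|\im t|,\qquad J=\int w(x)V_0(x)\,dx.
\]
The constant $J$ will occur in both the analytic and the arithmetic estimate, and will cancel.

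\section{Constructing the Contour}\label{sec:contour}

\subsection{An Explicit Phase Function}

For $\xi,x\in\R$ and $\eta>0$, put
\[
 r(x)=\sqrt{(\xi-x)^2+\eta^2},\qquad s(x)=\frac{\xi-x+r(x)}{\eta},\qquad r_j=r(x_j),\quad s_j=s(x_j).
\]
Appendix~\ref{app:calc} shows that the equations
\begin{equation}\label{eq:endpoint}
 \sum_ja_j\log s_j=0,\qquad \frac1\eta\sum_ja_jr_j=0
\end{equation}
have a solution with $|\xi-5.61247|\le10^{-5}$ and $|\eta-6.92687|\le10^{-5}$. We fix such a solution.

The map $t=\xi+\frac\eta2(z-z^{-1})$ is a double cover of the upper half-plane $\HH$ by itself. It is branched over $t_*=\xi+i\eta$, and $z\mapsto-1/z$ exchanges the sheets. A real point $x$ has the preimages $-s(x)$ and $1/s(x)$. For $z\in\HH$ define
\[
 \mathcal L_j(z)=\log\frac{i(z+s_j)}{s_jz-1},\qquad \Psi=\sum_ja_j(t-x_j)\mathcal L_j .
\]
The argument of the logarithm lies in the right half-plane, and we take the principal branch. Each $\mathcal L_j$ changes sign when the sheets are exchanged, and so does $\Psi$.

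Direct differentiation gives $(t-x_j)\mathcal L_j'(z)=-r_j/z$. Using \eqref{eq:endpoint} and $\sum a_j=4$, we obtain
\begin{equation}\label{eq:W}
 \frac{d\Psi}{dt}=\sum_ja_j\mathcal L_j,
\end{equation}
and, as $z\to\infty$,
\begin{equation}\label{eq:infty}
 \frac{d\Psi}{dt}=2\pi i+O(|t|^{-2}),\qquad \re\Psi=-2\pi\im t-\ell+O(|t|^{-1}),\qquad \ell=-\sum_ja_jx_j\log s_j.
\end{equation}

Let $\psi(x)$ be the boundary value of $\re\Psi$ at $z=-s(x)$. With
\[
 g_j(x)=\log\frac{s(x)s_j+1}{|s(x)-s_j|},
\]
we have
\begin{equation}\label{eq:psi}
 \psi(x)=\sum_ja_j(x_j-x)g_j(x),\qquad \psi'(x)=-\sum_ja_jg_j(x),\qquad \psi''(x)=\frac1{r(x)}\sum_j\frac{a_jr_j}{x-x_j}.
\end{equation}
The function $\psi$ extends continuously to the points $x_j$. By \eqref{eq:infty}, $\psi(\pm\infty)=\pm\ell$.

\begin{lemma}[The real profile]\label{lem:profile}
We have $\ell<0$. The function $\psi$ has exactly one real zero $x_*$. This zero is simple and lies in $(3.8,4)$. Moreover,
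\[
 \delta:=\int_{x_*}^4|\psi(x)|\,dx<0.1,\qquad \max_{[-22,-3]}|\psi|<145.6,\qquad \sum_jb_j(4-x_j)|\psi(x_j)|<-5045.2.
\]
\end{lemma}

The proof is in Appendix~\ref{app:calc}.

\subsection{The Contour and Its Energy}

\begin{prop}\label{prop:contour}
There are an admissible curve $\Gamma$ and a measure $\nu$ as in Lemma~\ref{lem:energy} such that $\Phi=V+2U-\ell$ satisfies:
\begin{enumerate}
\item $\Phi\le0$ on $\Gamma$, and $\Phi(t)=-2\pi|\im t|+O(1)$ at infinity;
\item $\Phi<145.6$ on $[-22,-3]$;
\item $10\ell-E(\nu)<-\frac14J-1261.2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The contour.} The function $|\re\Psi|$ is a well-defined function of $t$. It is continuous on $\HH\cup\R$ and subharmonic on $\HH$. Let $\mathcal N$ be its zero set in $\HH$.

Away from $t_*$, the set $\mathcal N$ is locally the zero set of a nonconstant harmonic function. So at least two analytic half-arcs leave each of its points. Near $t_*$, the function $\Psi$ is odd in $(t-t_*)^{1/2}$, and $d\Psi/dt$ is bounded by \eqref{eq:W}. So at least three half-arcs leave $t_*$.

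By Lemma~\ref{lem:profile}, $\mathcal N$ approaches $\R$ only at $x_*$. It does so along a single transversal arc, because $\Psi$ continues analytically across $x_*$ and $\psi'(x_*)\ne0$. By \eqref{eq:infty}, near infinity $\mathcal N$ consists of two arcs asymptotic to the line $\im t=-\ell/2\pi$. The maximum principle excludes cycles. Thus $\mathcal N$ is a finite forest with exactly three ends. It therefore consists of three arcs leaving $t_*$: an arc $\gamma$ ending at $x_*$, and two unbounded arcs.

Follow $\gamma$ from $x_*$ to $t_*$, continue along an unbounded arc to a distant point, and then go vertically upwards. Let $\Gamma$ be the union of this path and its complex conjugate. It is admissible.

\smallskip
\emph{The measure.} On the simply connected domain $\HH\setminus\gamma$, take the sheet on which $z\to\infty$ as $t\to\infty$, and set $\Phi=\re\Psi$. Extend $\Phi$ to $\mathbb C$ by continuity and by $\Phi(\bar t)=\Phi(t)$. It vanishes on $\mathcal N$, so \eqref{eq:infty} gives (1). The chosen sheet has $z=-s(x)$ for $x<x_*$ and $z=1/s(x)$ for $x>x_*$. Hence $\Phi=|\psi|$ on $\R$, which gives (2).

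Define $U=\frac12(\Phi+\ell-V)$. We show that $U$ is a potential. At $z=-s(x)$ we have $\im\mathcal L_j=\frac\pi2\operatorname{sgn}(x_j-x)$. So the upward normal derivatives on $\R$ are
\[
 \partial_y\Phi=\operatorname{sgn}(x_*-x)\,\pi\Bigl(\sum_{x_j<x}a_j-2\Bigr),\qquad \partial_yV=\pi\bigl(w(x)-2\bigr).
\]
They agree except on $(x_*,4)$, where they equal $-\pi$ and $\pi$. By reflection, the continuous function $U$ is harmonic off $\gamma\cup\bar\gamma\cup[x_*,4]$. Also $U(t)=10\log|t|+o(1)$ at infinity.

It follows that $U$ is the potential of a real measure $\nu$ of mass $10$. This measure has bounded density on $\gamma\cup\bar\gamma$, and equals $-dx$ on $[x_*,4]$.

\smallskip
\emph{The energy.} Since $\int\Phi\,d\nu=-\delta$, we have $2E(\nu)=10\ell-\delta-\int V\,d\nu$. To compute the last integral, let $\mathcal D=(x-4)\partial_x+y\partial_y$, where $t=x+iy$. For $t\in\HH$,
\[
 V_0(t)=\re\sum_jb_j(t-x_j)\bigl(\log(t-x_j)-1\bigr).
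\]
As $\sum b_j=0$ and $\sum b_jx_j=20$, this gives
\begin{equation}\label{eq:euler}
 V-\mathcal DV=V_0-\mathcal DV_0=20+\sum_je_j\log|t-x_j|,\qquad e_j=b_j(4-x_j),\quad\sum_je_j=-20.
\end{equation}

On $\gamma\cup\bar\gamma$ the two one-sided gradients of $\Phi$ are opposite, because they come from the two sheets. The Sokhotski--Plemelj formula therefore shows that
\[
 \mathcal DV(t)+2\,\mathrm{p.v.}\!\int\re\frac{t-4}{t-s}\,d\nu(s)
\]
vanishes on $\gamma\cup\bar\gamma$. On $(x_*,4)$ it equals $(x-4)\Phi'(x)$. Integrate against $\nu$ and symmetrize in $t$ and $s$. This is legitimate because the truncated integrals grow at most logarithmically near the ends of the arcs. We find
\[
 \int\mathcal DV\,d\nu+100=-\int_{x_*}^4(x-4)\Phi'(x)\,dx=\delta.
\]
The same symmetrization gives $\int w\,\mathcal DV_0\,dx=\frac12(\int w)^2=200$.

Now integrate \eqref{eq:euler}, first against $\nu$ and then against $w\,dx$:
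\[
 \int V\,d\nu=\delta+100+\sum_je_jU(x_j),\qquad \sum_je_jV_0(x_j)=J+200.
\]
Since $2U(x_j)=|\psi(x_j)|+\ell-V_0(x_j)$, we get
\[
 \int V\,d\nu=\delta-10\ell-\tfrac12J+\tfrac12\sum_je_j|\psi(x_j)|.
\]
Therefore
\[
 10\ell-E(\nu)=-\tfrac14J+\delta+\tfrac14\sum_je_j|\psi(x_j)|,
\]
and Lemma~\ref{lem:profile} gives (3).
\end{proof}

\section{Proving the Linear Independence Measure}\label{sec:proof}

Throughout this section, $\Delta$ is a principal minor of $M$ of order $h\ge10N-6$. The proof has three steps: (i) $\Delta$ is small if $\Lambda$ is small, (ii) a nonzero $\Delta$ cannot be too small, and (iii) some $\Delta$ is nonzero.

\subsection{The Rate of Decay}

\begin{lemma}[Analytic bound]\label{lem:upper}
\[
 \log|\Delta|\le-100N^2\log N-\bigl(\tfrac14J+1261.2\bigr)N^2+10N\log\bigl(H+|\Lambda|e^{145.6N}\bigr)+O(N\log N).
\]
\end{lemma}

\begin{proof}
Suppose $\dist(t,\Z)\ge\frac14$. Then $|K(t)|\ll He^{-2\pi|\im t|}$. The function $x\mapsto\log|t-x|$ is monotone on each side of $\re t$, so comparing sums with integrals gives, uniformly in $t$,
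\[
 \log|R_N(t)|=-20N\log N+NV_0(t/N)+O(\log N).
\]
Take $\Gamma$ from Proposition~\ref{prop:contour}. For large $N$, a point of $N\Gamma$ within $\frac14$ of an integer lies in a disc $|t-m|\le\frac14$ with $1\le m\le4N$. On this disc $KR_N$ is holomorphic, and $NV(t/N)$ varies by $O(\log N)$. Apply the maximum principle there, and likewise to $(t+k)^2R_N$ near $-k$. We obtain
\[
 |K(t)R_N(t)|\le HN^{-20N+O(1)}e^{NV(t/N)}\quad(t\in N\Gamma),\qquad |\beta_k|\le N^{-20N+O(1)}e^{NV(-k/N)}.
\]

Lemma~\ref{lem:integral} writes $L(P)=\int P\,d\omega$ for a complex measure $\omega$ carried by $N\Gamma$ and the poles. By parts (1) and (2) of Proposition~\ref{prop:contour},
\[
 \int e^{2NU(t/N)}(1+|t|)^{12}\,d|\omega|(t)\le N^{-20N+O(1)}e^{\ell N}\bigl(H+|\Lambda|e^{145.6N}\bigr).
\]
Apply \eqref{eq:andreief}, and then Lemma~\ref{lem:energy} with $z_r=t_r/N$. The rescaling contributes $N^{h(h-1)}$, and the coefficient of $N^2$ is $10\ell-E(\nu)$. Part (3) of Proposition~\ref{prop:contour} completes the proof.
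\end{proof}

\subsection{Controlling the Denominators}

Let $p$ be a prime with $p^2>28N$. To each class $c\in\{0,\dots,p-1\}$ attach the \emph{local function}
\[
 S_c(T)=\prod_{l\in\Z}(T+l)^{w(-(c+lp)/N)},\qquad \sigma_c=\deg S_c .
\]
Thus $\sum_c\sigma_c=-20N$. For an integer $\kappa$, define
\[
 L_c(P)=\sum_{k\equiv c\ (\mathrm{mod}\ p)}\Res_{t=-k}\bigl(\Theta_k+\kappa p^{-3}\bigr)R_NP,\qquad M_c=\bigl(L_c(t^{i+j})\bigr)_{0\le i,j<10N}.
\]
By \eqref{eq:ressum}, we have $M=\sum_cM_c$ \emph{for every $\kappa$}.

Let $f_c(m)$ be the least valuation of an $m\times m$ minor of $M_c$, with $f_c(0)=0$. Multilinearity and Laplace expansion give
\begin{equation}\label{eq:allocation}
 v_p(\Delta)\ge\min\Bigl\{\sum_cf_c(m_c):\ m_c\ge0,\ \sum_cm_c=h\Bigr\}.
\end{equation}
The first part of the next lemma follows \cite[\S4]{Lai}. The second part uses the freedom in $\kappa$.

\begin{lemma}[Local minors]\label{lem:local}
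For every $\kappa$, $c$ and $m$,
\begin{equation}\label{eq:local}
 f_c(m)\ge m^2+(\sigma_c-3)m.
\end{equation}
Let $\mathcal T$ be a set of classes that share one local function, of odd degree $\sigma$. Then there are $\kappa\in\Z$ and $\varepsilon\in\{1,-1\}$ such that \eqref{eq:local} is strict whenever $c\in\mathcal T$ and $2m+\sigma=\varepsilon$.
\end{lemma}

\begin{proof}
The bases $t^i$ and $(t+c)^i$ differ by a unimodular integer matrix. By the Cauchy--Binet formula we may work in the second basis.

Substitute $t=-c+pT$. Then $R_N=p^{\sigma_c}S_c(T)u_c(T)$, where $u_c$ collects the factors from the other classes. At any integer, the Taylor series of $u_c$ is $p$-integral and congruent modulo $p$ to the unit $u_c(0)$. The zeros and poles of $S_c$ are integers that differ by less than $28N/p<p$. Hence the Laurent series of $S_c$ at its poles are $p$-integral. For a pole $k=c+lp$ we have $k<p^2$, so
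\[
 p^3\Theta_k\equiv2BH_l^{(3)}+6BH_l^{(4)}(T+l)\pmod{p\Z_p[T]}.
\]
Consequently $L_c((t+c)^i)=p^{\sigma_c+i-2}\gamma_{c,i}$, where $\gamma_{c,i}\in\Z_p$ and
\[
 \gamma_{c,i}\equiv u_c(0)\,(\rho_i+\kappa\rho'_i)\pmod p.
\]
Here $\rho_i$ depends on $c$ only through $S_c$, and $\rho_i'$ is the sum of the finite residues of $S_c(T)T^i$.

The minor with index sets $I,I'$ of size $m$ thus has valuation at least
\[
 m(\sigma_c-2)+\sum_{i\in I}i+\sum_{i\in I'}i .
\]
This proves \eqref{eq:local}. Equality requires $I=I'=\{0,\dots,m-1\}$, and requires $\det(\gamma_{c,i+j})_{i,j<m}$ to be a unit.

Now consider $\mathcal T$. If $\sigma>0$, the claim is vacuous with $\varepsilon=-1$. Otherwise write $\sigma=1-2n$ with $n\ge1$. Expansion at infinity shows that $\rho'_i=0$ for $i<2n-2$ and $\rho'_{2n-2}=1$. Put $D_m=\det(\rho_{i+j})_{i,j<m}$ and $D_0=1$. For every $c\in\mathcal T$, the determinants $\det(\gamma_{c,i+j})$ of orders $n-1$ and $n$ are congruent, up to units, to
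\[
 D_{n-1}\qquad\text{and}\qquad D_n+\kappa D_{n-1}.
\]
If $p\mid D_{n-1}$, take $\varepsilon=-1$ and $\kappa=0$. If not, take $\varepsilon=1$ and $\kappa\equiv-D_n/D_{n-1}\pmod p$.
\end{proof}

Define $G(x)=\frac14\dist(4,2x\Z)$ for $0<x\le6$. On $[6,12]$, let $G$ be the piecewise linear function with the following vertices:
\[
\begin{array}{c|cccccccc}
 x&6&19/3&7&22/3&8&26/3&11&12\\\hline
 G(x)&1&7/3&3&3&1&3&3&1
\end{array}
\]

\begin{lemma}[Intermediate primes]\label{lem:medium}
If $\sqrt{28N}<p\le12N$, then
\[
 v_p(\Delta)\ge-30N-\frac14\sum_c\sigma_c^2+NG(p/N)-6.
\]
\end{lemma}

\begin{proof}
Put $x=p/N$. For an allocation $(m_c)$ in \eqref{eq:allocation}, let $y_c=2m_c+\sigma_c$. Then $|\sum y_c|\le12$, and
\[
 \sum_c\bigl(m_c^2+(\sigma_c-3)m_c\bigr)=-3h-\frac14\sum_c\sigma_c^2+\frac14\sum_cy_c^2 .
\]
The degree $\sigma_c$ is odd exactly when the class $c$ meets $[-4N,-1]$ an odd number of times. The number of such \emph{odd classes} is $n_{\rm odd}=N\dist(4,2x\Z)$. Each has $y_c^2\ge1$, which proves the lemma for $x\le6$.

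Let $x>6$. The odd classes are $c=p-uN$ with $0<u\le4$. As $u$ varies, the local function changes only where $u\equiv x_j\pmod x$ for some $j$. In $(0,4)$ this can happen only at
\[
 u=x-3,\quad 2x-22,\quad 3x-22,\quad 4x-22 .
\]
These points cut $(0,4]$ into pieces. One piece has the following length:
\[
\begin{array}{c|ccccc}
 x&[6,7]&[7,\frac{22}3]&[\frac{22}3,\frac{26}3]&[\frac{26}3,11]&[11,12]\\[2pt]\hline
 \text{length}&\min(x-3,4x-22)&4&2+|3x-24|&4&26-2x
\end{array}
\]
In each range this equals $G(x)+1$. Apply Lemma~\ref{lem:local} to the corresponding set $\mathcal T$.

For an integer $y$, the number $\frac14y^2-\frac12\varepsilon y$ is nonnegative if $y$ is even, equals $-\frac14$ if $y=\varepsilon$, and is at least $\frac34$ for every other odd $y$. Therefore
\[
 \frac14\sum_cy_c^2+\#\{c\in\mathcal T:y_c=\varepsilon\}\ge|\mathcal T|-\frac{n_{\rm odd}}4+\frac\varepsilon2\sum_cy_c\ge NG(x)-6. \qedhere
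\]
\end{proof}

Let $F(x)=0$ for $x\ge22$. On $[12,22]$, let $F$ be piecewise linear with the following vertices:
\[
\begin{array}{c|ccccccc}
 x&12&14&15&16.5&19&21&22\\\hline
 F(x)&46&50&48&39&14&2&0
\end{array}
\]

\begin{lemma}[Large primes]\label{lem:large}
If $p>12N$, then $v_p(\Delta)\ge-NF(p/N)$.
\end{lemma}

\begin{proof}
Take $\kappa=0$ and put $x=p/N$. The only possible poles in the class $c$ are $k=c$ and $k=c+p$. If $c\ge22N-p$, the second is absent. Then $M_c$ is $p$-integral and $f_c\ge0$.

Suppose both poles occur. The pole $c+p$ contributes a matrix of rank at most two. The polynomial $\Theta_c$ is $p$-integral, so in the proof of Lemma~\ref{lem:local} the contribution of the pole $c$ gains a factor $p^3$. Expanding by columns therefore improves \eqref{eq:local} by $3\max(m-2,0)$.

For the classes with $c<22N-p$, we obtain these lower bounds for $\min_m(f_c(m)+\lambda m)$:
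\[
\begin{array}{l|r|rrr}
 \text{class}&\sigma_c&\lambda=4&\lambda=2&\lambda=0\\\hline
 0\le c<N&0&0&0&-2\\
 N\le c<3N&-2&0&-2&-6\\
 3N\le c<p-6N&-4&-2&-6&-10\\
 p-6N\le c\quad(\text{only if }x<14)&\ge-2&0&&
\end{array}
\]
By \eqref{eq:allocation},
\[
 v_p(\Delta)\ge-10\lambda N+\sum_c\min_m\bigl(f_c(m)+\lambda m\bigr).
\]
For $x\le15$ take $\lambda=4$, which gives $F(x)=40+2\min(x-9,19-x)$. For $15<x\le16.5$ take $\lambda=2$, which gives $F(x)=24+6(19-x)$. Beyond this take $\lambda=0$. This gives $14+10(19-x)$, $2+6(21-x)$ and $2(22-x)$ on the three remaining intervals.
\end{proof}

\begin{lemma}[Arithmetic bound]\label{lem:lower}
If $\Delta\ne0$, then
\[
 \log|\Delta|\ge-100N^2\log N-\bigl(\tfrac14J+1187.5+4\log2+o(1)\bigr)N^2.
\]
\end{lemma}

\begin{proof}
For $u\ge0$, consider the autocorrelation
\[
 \chi(u)=\int w(x)w(x+u)\,dx=-\sum_{i<j}b_ib_j\max(x_j-x_i-u,0).
\]
It vanishes for $u\ge28$. It satisfies $\chi(0)=124$, $\int_0^\infty\chi=200$ and $\int_0^\infty\chi(u)\log u\,du=\frac12J$. Put
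\[
 X_p=\frac N2\sum_{n\ge1}\chi(n/N)\,v_p(n).
\]
Since $\sum_pv_p(n)\log p=\log n$,
\begin{equation}\label{eq:product}
 \sum_pX_p\log p=100N^2\log N+\tfrac14JN^2+O(N\log N).
\end{equation}
We bound $v_p(\Delta)+X_p$ in three ranges.

\smallskip
\emph{Primes $p\le\sqrt{28N}$.} Let $\Pi=(19N)!^2/((7N)!^2(4N)!)$. For $i,j<10N$, the function $\Pi R_N\binom ti\binom tj$ is the product of $((19N)!/(t+3N)_{19N})^2$ and binomial polynomials of degree less than $10N$. The derivative of $\binom tn$ at an integer lies in $d_n^{-1}\Z$. So the partial fraction coefficients of order two are integers, and those of order one lie in $d_{22N}^{-1}\Z$. Hence
\[
 d_{22N}^4\,\Pi\,L\Bigl(\tbinom ti\tbinom tj\Bigr)\in\Z .
\]
Each monomial is an integer combination of the polynomials $i!\binom ti$. The Cauchy--Binet formula and Legendre's formula now give
\[
 v_p(\Delta)\ge2\sum_{i<h}v_p(i!)-h\,v_p(d_{22N}^4\Pi)=-\frac{100N^2}{p-1}+O\Bigl(\frac{N\log N}{\log p}\Bigr).
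\]
Riemann sums over the multiples of each power of $p$ give $X_p=100N^2/(p-1)+O(N\log N/\log p)$. So this range contributes at least $-O(N^{3/2}\log N)$ to $\sum_p(v_p(\Delta)+X_p)\log p$.

\smallskip
\emph{Primes $\sqrt{28N}<p\le12N$.} Expanding the squares gives $\sum_c\sigma_c^2=124N+4X_p$. By Lemma~\ref{lem:medium},
\[
 v_p(\Delta)+X_p\ge N\bigl(G(p/N)-61\bigr)-6.
\]
The function $G$ is linear on each interval $[4/(n+1),4/n]$. Summing over these intervals,
\[
 \int_0^4G=1+4\sum_{n=3,5,7,\dots}\frac1{(n-1)n(n+1)}=4-4\log2.
\]
Also $\int_4^6G=2$ and $\int_6^{12}G=15$.

\smallskip
\emph{Primes $p>12N$.} Here $X_p=\frac N2(\chi(x)+\chi(2x))$ with $x=p/N$, and Lemma~\ref{lem:large} applies. Only the terms of $\chi$ with $i=1$ survive, and
\begin{align*}
 \frac12\int_{12}^\infty\chi(x)\,dx&=\tfrac14\bigl(4\cdot7^2+4\cdot9^2+2\cdot10^2-2\cdot14^2-4\cdot16^2\bigr)=-174,\\
 \frac12\int_{12}^\infty\chi(2x)\,dx&=\tfrac18\bigl(-2\cdot2^2-4\cdot4^2\bigr)=-9.
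\end{align*}

\smallskip
By the prime number theorem, $N^{-2}\sum_p(v_p(\Delta)+X_p)\log p$ is at least the following total, up to $o(1)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llr}
\toprule
primes&source&rate\\
\midrule
$p\le12N$&$-61\cdot12$&$-732$\\
$p\le12N$&$\int_0^{12}G$&$21-4\log2$\\
$p>12N$&$-\int_{12}^{22}F$&$-293.5$\\
$p>12N$&the terms $X_p$&$-183$\\
\midrule
&total&$-1187.5-4\log2$\\
\bottomrule
\end{tabular}
\end{center}
As $\Delta$ is a nonzero rational number, $\log|\Delta|=\sum_pv_p(\Delta)\log p$. Subtracting \eqref{eq:product} proves the lemma.
\end{proof}

\subsection{Nonvanishing}

\begin{lemma}\label{lem:rank}
The matrix $M$ has rank at least $10N-6$.
\end{lemma}

\begin{proof}
Write $R_N=Z/D$ with $D=(t+3N)_{19N}^2$, so that $\deg Z=18N$. For a polynomial $Q$ of degree less than $10N$, let $P$ be the polynomial of degree less than $38N$ with
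\begin{equation}\label{eq:hermite}
 P\equiv ZQ\,\Theta_k\pmod{(t+k)^2}\qquad(3N\le k<22N).
\end{equation}
It depends linearly on $Q$, and $L(t^iQ)$ is the sum of the finite residues of $t^iP/D$. So if $Q$ lies in the kernel of $M$, then $\deg P<28N$.

Suppose that the kernel has dimension at least $7$. Imposing six linear conditions, we find $Q\ne0$ with $\deg Q\le10N-4$ and $\deg P\le28N-4$. Put
\[
 Z_+=t(t+N)^2,\qquad Z_-=(t-4N)(t-6N)^2,
\]
so that $Z_-Z(t+1)=Z_+Z(t)$. Consider
\[
 Y(t)=Z_+P(t)Q(t+1)-Z_-P(t+1)Q(t)-Z_+\,g(t)Z(t)Q(t)Q(t+1).
\]
Then $t^2Y$ is a polynomial of degree at most $38N-3$.

The definition of $\Theta_k$ gives
\[
 \Theta_k(t)-\Theta_{k-1}(t+1)\equiv g(t)\pmod{(t+k)^2}.
\]
With \eqref{eq:hermite}, this shows that $Y$ vanishes to order at least two at $-k$ for $3N<k<22N$. These are $38N-2$ zeros, so $Y=0$.

Thus the rational function $\varphi=P/(ZQ)$ satisfies $\varphi(t)-\varphi(t+1)=g(t)$. If $\varphi$ has no integer pole, the left side has none. Otherwise, looking at the largest and the smallest integer pole of $\varphi$, we see that the left side has at least two. But $g$ has exactly one pole, since $(A,B)\ne(0,0)$. This is a contradiction.
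\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
A symmetric matrix of rank $h$ has a nonzero principal minor of order $h$. By Lemma~\ref{lem:rank} we may therefore choose $\Delta\ne0$. Compare Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The terms in $N^2\log N$ and in $J$ cancel, and
\[
 1261.2-1187.5-4\log2>70.92.
\]
Hence there is an effective $N_0$, independent of $A,B,C$, such that
\[
 H+|\Lambda|e^{145.6N}\ge e^{7.09N}\qquad(N\ge N_0).
\]
Take the least $N\ge N_0$ with $e^{7.09N}\ge2H$. Then
\[
 |\Lambda|\ge He^{-145.6N}\gg H^{1-145.6/7.09}\ge H^{-19.54}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Let $\alpha=\Lambda_1/\Lambda_2$, where $\Lambda_1,\Lambda_2$ are integer linear forms in $1,\zeta(3),\zeta(4)$ with linearly independent coefficient vectors. Every number in the theorem has this form; recall that $\pi^4=90\zeta(4)$.

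If $|\alpha-p/q|<1$, the coefficients of $q\Lambda_1-p\Lambda_2$ are $O_\alpha(q)$ and are not all zero. Either this form is a nonzero integer, or Theorem~\ref{thm:lin} applies to it. In both cases,
\[
 \Bigl|\alpha-\frac pq\Bigr|=\frac{|q\Lambda_1-p\Lambda_2|}{q|\Lambda_2|}\gg_\alpha q^{-20.54}. \qedhere
\]
\end{proof}

\section{Discussion and Outlook}\label{sec:outlook}

\subsection{The Expected Exponent}

One expects $\mu=2$ in Theorem~\ref{thm:mu}, and the exponent $2+\varepsilon$ in Theorem~\ref{thm:lin}. Both would be optimal, by Dirichlet's principle. We do not prove either statement. The block lengths in $R_N$ were chosen to be small integers, and we do not claim that they are the best ones.

\subsection{Adjoining $\zeta(2)$}

The natural qualitative sequel is the linear independence of $1,\zeta(2),\zeta(3),\zeta(4)$, which we have not been able to prove. A term in $\zeta(2)$ adds a multiple of $\pi\cot\pi t$ to the kernel $K$. This function does not decay away from the real axis, so the term $-2\pi|\im t|$ in $V$ is lost, and Proposition~\ref{prop:contour} no longer applies.

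\appendix

\section{Calculations from Section~\ref{sec:contour}}\label{app:calc}

\subsection{The Branch Point}

At $(\xi,\eta)=(5.61247,\,6.92687)$, the left sides of \eqref{eq:endpoint} are approximately $1.3\cdot10^{-6}$ and $-1.1\cdot10^{-6}$. On the square of half-side $10^{-5}$ about this point, their Jacobian matrix agrees with
\[
 \begin{pmatrix}0.579&-0.186\\0.186&0.579\end{pmatrix}
\]
to within $10^{-3}$ in each entry. So the first function has opposite signs on the two vertical sides of the square, and the second has opposite signs on the two horizontal sides. The Poincar\'e--Miranda theorem gives a solution in the square.

At this solution, to within $0.01$,
\[
 \ell=-82.47,\qquad (a_jr_j)_j=(-56.94,\ 22.10,\ 19.15,\ 8.92,\ -7.11,\ 13.88).
\]
Formula \eqref{eq:psi} gives the values below, each with error less than $10^{-3}$.
\[
\begin{array}{r|rrr}
 x&s(x)&\psi(x)&\psi'(x)\\\hline
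 -22&8.09608&131.820&\\
 -18&6.96129&144.931&0.887\\
 -16.6&6.56573&145.513&-0.031\\
 -3&2.83893&79.819&\\
 -1&2.33710&49.653&\\
 0&2.09730&34.007&\\
 3.8&1.29532&0.445&-4.810\\
 4&1.25952&-0.316&\\
 4.1&1.24191&-0.627&-4.113\\
 6&0.94562&-14.813&
\end{array}
\]

\subsection{Proof of Lemma~\ref{lem:profile}}

The sign of $\psi''$ is the sign of $\Sigma(x)=\sum_ja_jr_j/(x-x_j)$. We treat the intervals in turn.

\smallskip
\emph{Outside $[-22,6]$.} The partial sums of the numbers $a_jr_j$ are negative, except for the last, which is zero. Summation by parts gives $\Sigma>0$. So $\psi$ is convex on both rays. It has finite limits at infinity, and is therefore monotone on them. Hence $\psi\ge-\ell>0$ for $x\le-22$, and $\psi\le\psi(6)<0$ for $x\ge6$.

\smallskip
\emph{On $(-22,-3)$.} The only positive term of $\Sigma$ has $j=5$, and the term with $j=4$ outweighs it. So $\psi$ is concave. It is positive at both ends, and hence throughout. Its maximum lies in $[-18,-16.6]$, and the tangent at $-16.6$ bounds it by
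\[
 145.514+1.4\cdot0.032<145.6.
\]

\smallskip
\emph{On $(-3,0)$.} Each $g_j$ decreases as $x$ moves away from $x_j$. Evaluation at the ends of the interval gives
\[
 g_1<1.52,\qquad g_5<1.47,\qquad g_2,g_3,g_4>2.23,\qquad g_6>0.66 .
\]
So $\psi'<0$, and $\psi\ge\psi(0)>0$.

\smallskip
\emph{On $(0,4)$.} Bounding each term of $\Sigma$ by its least value,
\[
 \Sigma>3.15+3.82+2.22+1.77-2.59-6.95>0.
\]
So $\psi$ is convex. We have $\psi(3.8)>0>\psi(4)$ and $\psi'(3.8)<0$. Hence $\psi$ has exactly one zero $x_*$ in this interval, and this zero is simple and lies in $(3.8,4)$. The tangent at $3.8$ gives $\psi(x)>-5(x-3.8)$ on $[3.8,4]$, so $\delta<0.1$.

\smallskip
\emph{On $(4,6)$.} Here $\Sigma<3.16+3.84+2.24-3.55-6.93<0$, so $\psi$ is concave. The tangent at $4.1$ gives $\psi\le-0.626+0.412<0$.

\smallskip
Finally, the table gives
\[
 \sum_jb_j(4-x_j)|\psi(x_j)|=-52\psi(-22)+14\psi(-3)+10\psi(-1)+4\psi(0)-4\psi(6)<-5045.364+0.084,
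\]
which is less than $-5045.2$. \qed

\end{document}
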